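\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bv}{\mathrm{v}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}

\title{\bf A short proof of the metric characterization of\\ bivariate $P$-polynomial association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Bernard, Cramp\'e, Poulain d'Andecy, Vinet and Zaimi that an association scheme is bivariate $P$-polynomial of type $(\alpha,\beta)$ if and only if it is $(\alpha,\beta)$-metric. The two properties are shown to be one and the same congruence modulo the lower adjacency matrices, so that both implications come from a single step. The $Q$-polynomial and multivariate criteria are obtained in the same way.
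\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the criterion that recognizes a bivariate $P$-polynomial association scheme from its intersection numbers.

We begin with the standard terminology. A (symmetric) association scheme is a family $\cZ=\{A_0,\dots,A_N\}$ of non-zero $\bv\times\bv$ matrices with entries in $\{0,1\}$, the adjacency matrices, such that:
\begin{itemize}
\item[(i)] $A_0$ is the identity matrix $\II$;
\item[(ii)] $A_0+\dots+A_N$ is the all-ones matrix $\JJ$;
\item[(iii)] every $A_i$ is symmetric;
\item[(iv)] $A_iA_j=A_jA_i=\sum_k p_{ij}^kA_k$ for some scalars $p_{ij}^k$, the intersection numbers.
\end{itemize}
The $A_i$ have disjoint supports, so they are linearly independent; their span is the Bose--Mesner algebra. For the same reason $\tr(A_iA_jA_k)=p_{ij}^k\tr(A_k^2)$. The left-hand side is symmetric in $j,k$ and $\tr(A_k^2)>0$, which gives the familiar rule
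\begin{equation}\label{eq:sym}
p_{ij}^k\neq0\quad\Leftrightarrow\quad p_{ik}^j\neq0 .
\end{equation}

It is classical that each $A_i$ is a polynomial of degree $i$ in $A_1$ exactly when the scheme is metric \cite{Del,BI}. Bernard, Cramp\'e, Poulain d'Andecy, Vinet and Zaimi extended both notions to two variables and proved that they remain equivalent \cite[Proposition 2.6]{BCPVZ}. Their proof has three parts. A lemma establishes recurrence relations for the bivariate polynomials; substituting matrices in these relations gives one implication; and the converse is a separate induction along an auxiliary total order, in which the polynomials are constructed and their monomials are examined. Bannai, Kurihara, Zhao and Zhu adapted this plan to a different definition, based on a monomial order in any number of variables \cite[Proposition 2.15]{BKZZ}. Their criterion is proved again in the appendix of \cite{BCVZZ}, and it is the one invoked in the recent papers \cite{Kur,Zhu}.

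Here the three parts are replaced by one observation, Lemma \ref{lem:key}: if the adjacency matrices below an index $c$ are polynomials of the required form, then the polynomial condition at $c$ and the metric condition at $c$ say the same thing. The theorems are those of \cite{BCPVZ,BKZZ}, and so is the idea of comparing the spans of two triangularly related families, which goes back to the case of one variable. Our contribution is to make this comparison strictly below $c$ and to work modulo the resulting space, after which there are no longer two directions to prove.

The definitions are collected in Section \ref{sec:def} and the complete proof is in Section \ref{sec:met}. Section \ref{sec:cons} recovers the auxiliary results of \cite{BCPVZ} as consequences. The dual criterion is derived in Section \ref{sec:Q} and the criterion of \cite{BKZZ} in Section \ref{sec:multi}. Section \ref{sec:out} closes with comments on the scope of the argument.

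\section{Bivariate $P$-polynomial association schemes}

\subsection{Definitions}\label{sec:def}

The notions in this subsection are taken from \cite{BCPVZ}. Elements of $\NN^2$ are denoted by $a,b,c$, and $e$ stands for either of the unit vectors $(1,0)$ and $(0,1)$. Fix $0\leq\alpha\leq1$ and $0\leq\beta<1$, and set
\begin{equation}
(m,n)\preceq(i,j)\quad\Leftrightarrow\quad m+\alpha n\leq i+\alpha j\ \ \text{and}\ \ \beta m+n\leq\beta i+j .
\end{equation}
This is a partial order, antisymmetry being due to $\alpha\beta\neq1$. Its strict version $\prec$ clearly satisfies
\begin{equation}\label{eq:order}
a\prec a+e,\qquad\qquad b\prec a\ \Rightarrow\ b+e\prec a+e .
\end{equation}

\begin{defi}
A set $\cD\subset\NN^2$ is $(\alpha,\beta)$-compatible if $b\preceq a$ and $a\in\cD$ imply $b\in\cD$. A polynomial is $(\alpha,\beta)$-compatible of degree $(i,j)$ if it is a linear combination of the $x^my^n$ with $(m,n)\preceq(i,j)$, in which $x^iy^j$ has a non-zero coefficient.
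\end{defi}

From now on the adjacency matrices are labeled as $\cZ=\{A_a\mid a\in\cD\}$, where $\cD\subset\NN^2$ contains $(0,0)$, $(1,0)$ and $(0,1)$, and $A_{00}=\II$.

\begin{defi}\label{def:P}
The scheme $\cZ$ is bivariate $P$-polynomial of type $(\alpha,\beta)$ on $\cD$ if $\cD$ is $(\alpha,\beta)$-compatible and, for every $a\in\cD$, one has $A_a=v_a(A_{10},A_{01})$ for some $(\alpha,\beta)$-compatible polynomial $v_a$ of degree $a$.
\end{defi}

\begin{defi}\label{def:M}
The scheme $\cZ$ is $(\alpha,\beta)$-metric on $\cD$ if $\cD$ is $(\alpha,\beta)$-compatible and, for both unit vectors $e$ and all $a,b\in\cD$ with $a+e\in\cD$,
\begin{align}
&p_{e,a}^{a+e}\neq0\quad\text{and}\quad p_{e,a+e}^{a}\neq0,\label{eq:m1}\\
&p_{e,a}^{b}\neq0\quad\text{or}\quad p_{e,b}^{a}\neq0\qquad\Rightarrow\qquad b\preceq a+e.\label{eq:m2}
\end{align}
\end{defi}

\subsection{Equivalence with the $(\alpha,\beta)$-metric property}\label{sec:met}

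Both definitions require $\cD$ to be $(\alpha,\beta)$-compatible, so we assume that it is. Put $M_{ij}=A_{10}^iA_{01}^j$, so that $A_eM_b=M_{b+e}$. For $c\in\cD$, and for $e$ such that $c-e\in\NN^2$, consider the statements that there exist expansions
\begin{alignat*}{3}
&\sP(c):&\qquad A_c&=\lambda M_c+\sum_{b\prec c}\lambda_bM_b,&\qquad&\lambda\neq0,\\
&\sR(c,e):&\qquad A_eA_{c-e}&=\mu A_c+\sum_{b\prec c}\mu_bA_b,&&\mu\neq0.
\end{alignat*}
All the indices here belong to $\cD$, by compatibility and \eqref{eq:order}.

\begin{lem}\label{lem:key}
If $\sP(b)$ holds for all $b\prec c$, then $\sP(c)$ and $\sR(c,e)$ are equivalent.
\end{lem}

\begin{proof}
Let $U=\Span(A_b\mid b\prec c)$ and $W=\Span(M_b\mid b\prec c)$. The hypothesis gives $U\subset W$. The $A_b$ are independent and $W$ is spanned by equally many matrices, so $U=W$. Write $B\sim C$ when $B$ and $C$ agree modulo this space up to a non-zero factor. This is an equivalence relation, and
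\[
\sP(c)\ \text{ reads }\ A_c\sim M_c,\qquad\qquad \sR(c,e)\ \text{ reads }\ A_c\sim A_eA_{c-e}.
\]
Now multiply $\sP(c-e)$ by $A_e$. This turns $M_{c-e}$ into $M_c$, and each $M_b$ with $b\prec c-e$ into $M_{b+e}$, which lies in $W$ by \eqref{eq:order}. Hence $A_eA_{c-e}\sim M_c$, and the two statements coincide.
\end{proof}

\begin{thm}[{\cite[Proposition 2.6]{BCPVZ}}]\label{thm:main}
For an association scheme $\cZ=\{A_a\mid a\in\cD\}$, the following are equivalent:
\begin{itemize}
\item[(i)] $\cZ$ is bivariate $P$-polynomial of type $(\alpha,\beta)$ on $\cD$;
\item[(ii)] $\cZ$ is $(\alpha,\beta)$-metric on $\cD$.
\end{itemize}
\end{thm}

\begin{proof}
Item (i) says that all the $\sP(c)$ hold. Item (ii) says that all the $\sR(c,e)$ hold: take $c=a+e$, and note that in each of \eqref{eq:m1} and \eqref{eq:m2} the second intersection number is redundant by \eqref{eq:sym}.

If all the $\sP(c)$ hold, the lemma gives all the $\sR(c,e)$. Otherwise, take $c$ minimal in the finite set $\cD$ such that $\sP(c)$ fails. Since $A_{00}=\II=M_{00}$, we have $c\neq(0,0)$, so $c-e\in\NN^2$ for some $e$. By the lemma, $\sR(c,e)$ fails too.
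\end{proof}

\subsection{Uniqueness and recurrence relations}\label{sec:cons}

The uniqueness of the polynomials and their recurrence relations precede the theorem in \cite[Proposition 2.4 and Lemma 2.5]{BCPVZ}. They were not needed above, and they now follow from it.

\begin{prop}
Under the conditions of Theorem \ref{thm:main}, the polynomials $v_a$ are unique. Moreover, for $a,a+e\in\cD$,
\begin{equation}\label{eq:rec}
x_e\,v_a=\sum_{b\preceq a+e}p_{e,a}^b\,v_b,\qquad\text{where } x_{10}=x,\ x_{01}=y .
\end{equation}
\end{prop}

\begin{proof}
The $|\cD|$ matrices $M_b$, $b\in\cD$, span the Bose--Mesner algebra, so they form a basis of it. A polynomial with all its exponents in $\cD$ is therefore determined by its value at $(A_{10},A_{01})$. This applies to $v_a$ and to both sides of \eqref{eq:rec}, whose values agree by $\sR(a+e,e)$.
\end{proof}

\begin{rem}
To establish (i), one choice of $e$ for each $c\neq(0,0)$ suffices, as can also be seen in the original induction. For instance, the products $A_{01}A_{ij}$ need to be inspected only for $i=0$.
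\end{rem}

\section{Bivariate $Q$-polynomial association schemes}\label{sec:Q}

Let the primitive idempotents of the scheme be labeled as $E_a$, $a\in\cD^\star$, where $\cD^\star\subset\NN^2$ contains $(0,0)$, $(1,0)$ and $(0,1)$, and $E_{00}=\JJ/\bv$. Put $F_a=\bv E_a$ and let $\circ$ be the entrywise product. The Krein parameters and the dual eigenvalues are defined by
\begin{equation}\label{eq:krein}
F_a\circ F_b=\sum_{c\in\cD^\star}q_{a,b}^c\,F_c,\qquad F_a=\sum_{k=0}^Nq_a(k)\,A_k .
\end{equation}
The scheme is bivariate $Q$-polynomial of type $(\alpha,\beta)$ on $\cD^\star$ if Definition \ref{def:P} holds for $\cD^\star$, the matrices $F_a$ and the product $\circ$. It is $(\alpha,\beta)$-cometric on $\cD^\star$ if Definition \ref{def:M} holds for $\cD^\star$ and the Krein parameters.

\begin{prop}[{\cite[Proposition 4.2]{BCPVZ}}]
The following are equivalent:
\begin{itemize}
\item[(i)] the scheme is bivariate $Q$-polynomial of type $(\alpha,\beta)$ on $\cD^\star$;
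\item[(ii)] the scheme is $(\alpha,\beta)$-cometric on $\cD^\star$;
\item[(iii)] $\cD^\star$ is $(\alpha,\beta)$-compatible and, for every $a\in\cD^\star$, there is an $(\alpha,\beta)$-compatible polynomial $v_a^\star$ of degree $a$ with $q_a(k)=v_a^\star(q_{10}(k),q_{01}(k))$ for all $k$.
\end{itemize}
\end{prop}

\begin{proof}
Section \ref{sec:met} uses only that the $A_a$ are a basis of a commutative algebra with unit $A_{00}$, together with \eqref{eq:sym}. The $F_a$ are a basis of a commutative algebra for $\circ$, with unit $F_{00}=\JJ$. The sum of the entries of $F_a\circ F_b\circ E_c$ equals $\tr((F_a\circ F_b)E_c)=\bv\,q_{a,b}^c\tr(E_c)$. This sum is symmetric in $b,c$ and $\tr(E_c)>0$, so the Krein parameters satisfy \eqref{eq:sym}. Thus (i) and (ii) are equivalent. By \eqref{eq:krein}, item (iii) is item (i) written entry by entry.
\end{proof}

\section{Multivariate $P$-polynomial association schemes}\label{sec:multi}

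The same lemma yields the criterion of Bannai, Kurihara, Zhao and Zhu. Let $\leq$ be a monomial order on $\NN^\ell$, that is, a well-ordering invariant under translation. It satisfies \eqref{eq:order}, with $e$ now ranging over the unit vectors $e_1,\dots,e_\ell$. Let $\cD\subset\NN^\ell$ contain these vectors and be stable under decreasing a coordinate. Let $\cZ=\{A_a\mid a\in\cD\}$ be a commutative association scheme with $A_0=\II$; here the symmetry axiom is weakened to stability of $\cZ$ under transposition. Put $M_a=A_{e_1}^{a_1}\cdots A_{e_\ell}^{a_\ell}$. Following \cite[Definition 2.7]{BKZZ}, the scheme is $\ell$-variate $P$-polynomial if, for all $a\in\cD$ and all $e$:
\begin{itemize}
\item[(a)] $A_a$ is a combination of the $M_b$ with $b\in\cD$ and $b\leq a$, in which $M_a$ has a non-zero coefficient;
\item[(b)] $M_{a+e}$ is a combination of the $M_b$ with $b\in\cD$ and $b\leq a+e$.
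\end{itemize}

\begin{prop}[{\cite[Proposition 2.15]{BKZZ}}]\label{pr:multi}
The scheme $\cZ$ is $\ell$-variate $P$-polynomial if and only if, for all $a,b\in\cD$ and all $e$, one has $p_{e,a}^b=0$ when $b>a+e$, and $p_{e,a}^b\neq0$ when $b=a+e$.
\end{prop}

\begin{proof}
Set $A_c=0$ for $c\notin\cD$, and read $\sP(c)$ and $\sR(c,e)$ for all $c\in\NN^\ell$, with $<$ in place of $\prec$ and with finite sums. The conditions on the intersection numbers say that all the $\sR(c,e)$ hold, the cases $c-e\notin\cD$ being trivial. In Lemma \ref{lem:key} only the dimension count has to be replaced: solving $\sP(b)$ for $M_b$ gives $W\subset U$ by induction on $b$. As in Theorem \ref{thm:main}, all the $\sR(c,e)$ then hold if and only if all the $\sP(c)$ do.

It remains to match the $\sP(c)$ with (a) and (b). For $c\notin\cD$, the statement $\sP(c)$ says that $M_c$ is a combination of smaller monomials. So if all the $\sP(c)$ hold, the exponents outside $\cD$ can be eliminated by induction, and (a) and (b) follow. Conversely, (a) gives $\sP(c)$ for $c\in\cD$. If $c\notin\cD$, an increasing path of unit steps from $0$ to $c$ leaves $\cD$ at some step from $a$ to $a+e$, and multiplying (b) by $M_{c-a-e}$ gives $\sP(c)$.
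\end{proof}

\section{Outlook}\label{sec:out}

The parameters $\alpha$ and $\beta$ enter Section \ref{sec:met} only through \eqref{eq:order}. Theorem \ref{thm:main} therefore holds, with the same proof, for every partial order on $\NN^\ell$ satisfying \eqref{eq:order}, whether or not a total order refining it has been chosen. In two variables this includes all $\alpha,\beta\geq0$ with $\alpha\beta\neq1$.

Unlike Proposition \ref{pr:multi}, Theorem \ref{thm:main} imposes no explicit condition on the products $A_eA_a$ with $a+e\notin\cD$. The two definitions are compared in \cite[Section 5]{BCVZZ}. It would be interesting to know how far these boundary products are constrained by the positivity of the intersection numbers, which plays no role in Lemma \ref{lem:key}.

\end{document}
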